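\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ob}{Observation}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Transversals in $4$-Uniform Linear Hypergraphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau(H)$ be the least number of vertices needed to meet all edges of a hypergraph $H$. Henning and Yeo proved that $\tau(H)\le (n+m)/5$ for every $4$-uniform linear hypergraph with $n$ vertices and $m$ edges. Their proof is a long case analysis based on fifteen special hypergraphs, whose properties are checked by computer. We give a short proof that needs no computer and assumes only Hall's Theorem. The key step is to show that, with two exceptions, every connected $\tau$-critical $4$-uniform linear hypergraph of maximum degree at most~$3$ satisfies $45\tau(H)\le 6n+13m+5$.
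\end{abstract}

\section{Introduction}

This paper concerns small transversals in linear hypergraphs. A \emph{hypergraph} $H$ consists of a finite set $V(H)$ of \emph{vertices} and a finite family $E(H)$ of nonempty subsets of $V(H)$, called \emph{edges}. We write $n(H)=|V(H)|$ and $m(H)=|E(H)|$. We call $H$ \emph{$k$-uniform} if all its edges have $k$ vertices, and \emph{linear} if no two edges share more than one vertex. The \emph{degree} $d(v)$ of a vertex $v$ counts the edges through $v$. Two vertices on a common edge are \emph{neighbors}, and connectivity and components are defined through this relation. Two edges or subhypergraphs \emph{meet} if they share a vertex.

A \emph{transversal} of $H$ is a set of vertices that meets every edge, and $\tau(H)$ denotes the size of a smallest one. Isolated vertices do not affect $\tau(H)$, so we discard them throughout. A subhypergraph is thus specified by its edges, and its vertex set is their union. For an edge $e$ and a vertex $v$, we obtain $H-e$ by deleting $e$, and $H-v$ by deleting all edges through $v$.

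We call $H$ \emph{critical} if it is connected, has at least one edge, and satisfies $\tau(H-e)<\tau(H)$ for every edge $e$. Note that connectivity is part of this definition. As in~\cite{HY18}, $\cH_4$ denotes the class of $4$-uniform linear hypergraphs of maximum degree at most~$3$.

\section{Motivation}

For $k\in\{2,3\}$, every $k$-uniform hypergraph with $n$ vertices and $m$ edges satisfies $\tau(H)\le (n+m)/(k+1)$; see Tuza~\cite{Tu90} and Chv\'atal and McDiarmid~\cite{CM92}. This fails for $k=4$, where the sharp bound is $2(n+m)/9$, due to Lai and Chang~\cite{LC90}. Henning and Yeo conjectured in~\cite{HY16} that linearity restores the denominator~$5$, and this is the main theorem of~\cite{HY18}; see also~\cite{HY20,HY21}.

\begin{thm}[Henning and Yeo~\cite{HY18}]\label{t:main}
Every $4$-uniform linear hypergraph $H$ with $n$ vertices and $m$ edges satisfies
\[
\tau(H)\le \frac{n+m}{5}.
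\]
\end{thm}

The bound is attained by a single edge, and by several hypergraphs obtained from the affine plane of order~$4$. Among its consequences in~\cite{HY18} is the sharp bound $2n/5$ on the total domination number of an $n$-vertex graph with minimum degree at least~$4$ and no $4$-cycle.

Henning and Yeo derive Theorem~\ref{t:main} from the inequality $45\tau(H)\le 6n(H)+13m(H)+\mathrm{def}(H)$ for $H\in\cH_4$. Here the \emph{deficiency} $\mathrm{def}(H)$ is defined in terms of fifteen special hypergraphs. The proof of this inequality uses computer-verified properties of those hypergraphs and the Tutte--Berge formula. It runs through twenty-three claims, several of which have long chains of subclaims. We know of no earlier proof of Theorem~\ref{t:main} that avoids this inequality.

\section{Main Results}

Our aim is a short proof of Theorem~\ref{t:main}. We deduce it from the following result, in which $H_4$ is a single edge and $H_{10}$ is the dual of $K_5$ (see Section~\ref{S:special}).

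\begin{thm}\label{t:key}
If $H\in\cH_4$ is critical and $H\notin\{H_4,H_{10}\}$, then
\[
45\tau(H)\le 6n(H)+13m(H)+5.
\]
\end{thm}

The additive constant does no harm, since it is lost to rounding in the proof of Theorem~\ref{t:main}. It does remove the need to identify the other thirteen special hypergraphs. In a smallest counterexample to Theorem~\ref{t:key}, induction shows that each vertex of degree~$3$ gives rise to a small separation. We do not try to reduce these separations one at a time. Instead we show that they leave room for only about $m/2$ more vertices of degree~$3$ than of degree~$1$, whereas a counterexample needs about $5m/6$ more.

Several ingredients come from earlier work. We take from~\cite{HY18} the coefficients $45$, $6$ and $13$, the reduction to maximum degree~$3$, and the use of Hall's Theorem with $H_{10}$ counted twice. The components of $H-v$ for a vertex $v$ of degree~$3$ are also studied there. Lemma~\ref{l:hall} is a version for critical hypergraphs of the Hall argument of~\cite{HY18}. A closely related lemma appears in Campbell's recent work on connected $4$-uniform hypergraphs that need not be linear~\cite[Lemma~2]{Ca26}. Lemma~\ref{l:size} is due to Stehl\'{\i}k~\cite{St05} and extends a theorem of Gallai~\cite{Ga63}. Bounding a linear potential on critical objects is in the spirit of Kostochka and Yancey~\cite{KY14}. What is new here is the choice of induction hypothesis in Theorem~\ref{t:key}, and the count in Claims~\ref{c:heavy} and~\ref{c:light} that replaces the case analysis.

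The paper is arranged as follows. Sections~\ref{S:special}--\ref{S:potential} contain the preliminary facts, with proofs. We prove Theorem~\ref{t:key} in Section~\ref{S:key} and Theorem~\ref{t:main} in Section~\ref{S:main}.

\section{Key Theorem}

\subsection{Two Special Hypergraphs}\label{S:special}

Let $H_4$ consist of one edge of size~$4$. The vertices of $H_{10}$ are the ten $2$-element subsets of $\{1,\dots,5\}$, and its $i$th edge, for $1\le i\le 5$, consists of the four subsets containing~$i$. A transversal of $H_{10}$ is a set of pairs covering $\{1,\dots,5\}$, so $\tau(H_{10})=3$. Any two pairs cover at least three elements, and no three pairs are mutually disjoint. This gives the following.

\begin{ob}\label{o:special}
Any two vertices of $H_{10}$ lie in a common minimum transversal. Among any three vertices of $H_4$, or of $H_{10}$, some two are neighbors.
\end{ob}

\subsection{Known Results and Observations}

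We use Hall's Theorem~\cite{Ha35}: one side $A$ of a bipartite graph can be matched into the other side if and only if every $S\subseteq A$ has at least $|S|$ neighbors.

A \emph{core} of a hypergraph $H$ is a family $\cC$ of pairwise vertex-disjoint critical subhypergraphs of $H$ with $\sum_{C\in\cC}\tau(C)=\tau(H)$.

\begin{ob}\label{o:core}
Every hypergraph has a core. If $H$ is critical and $v\in V(H)$, then $\tau(H-v)=\tau(H)-1$ and $v$ lies in a minimum transversal of $H$.
\end{ob}

\begin{proof}
Delete edges for as long as the transversal number does not drop. The components of what remains form a core. If $H$ is critical and $e$ is an edge through $v$, then $\tau(H-v)\le\tau(H-e)\le\tau(H)-1$. Adding $v$ to a minimum transversal of $H-v$ gives a transversal of $H$, and both assertions follow.
\end{proof}

For a critical hypergraph $C$, put $w(C)=2$ if $C$ is a copy of $H_{10}$, and $w(C)=1$ otherwise. By Observations~\ref{o:special} and~\ref{o:core}, any set of at most $w(C)$ vertices of $C$ extends to a minimum transversal of $C$. For a family $\cC$ of critical subhypergraphs of $H$, put $w(\cC)=\sum_{C\in\cC}w(C)$. Let $E^*(\cC)$ be the set of edges of $H$ that belong to no member of $\cC$ but meet at least one member.

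\begin{lem}\label{l:hall}
Let $H$ be critical, and let $\cC$ be a nonempty family of pairwise vertex-disjoint critical proper subhypergraphs of $H$. Then $|E^*(\cC)|\ge w(\cC)+1$.
\end{lem}

\begin{proof}
Suppose not, and take such a family $\cC$ with $|E^*(\cC)|\le w(\cC)$ and with as few members as possible. We claim that each edge of $E^*(\cC)$ can be assigned to a member that it meets, so that each member $C$ receives at most $w(C)$ edges.

Otherwise Hall's Theorem, applied with $w(C)$ copies of each $C$, gives a set $S\subseteq E^*(\cC)$ such that the family $\cC_S$ of members meeting an edge of $S$ satisfies $w(\cC_S)<|S|$. Since $0<w(\cC_S)<w(\cC)$, the family $\cC'=\cC\setminus\cC_S$ is nonempty and smaller than $\cC$. But $|E^*(\cC')|\le w(\cC)-|S|<w(\cC')$, contrary to the choice of $\cC$.

The assignment therefore exists, and so the members of $\cC$ have minimum transversals that together meet every edge of $E^*(\cC)$. Let $F$ consist of the edges that meet no member of $\cC$. Then $\tau(H)\le\sum_{C\in\cC}\tau(C)+\tau(F)$. The right side is the transversal number of the hypergraph obtained from $H$ by deleting $E^*(\cC)$. As $H$ is connected, $E^*(\cC)\ne\emptyset$, and this contradicts the criticality of $H$.
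\end{proof}

\begin{lem}[Stehl\'{\i}k~\cite{St05}]\label{l:size}
If $H$ is critical, then $m(H)\ge 2\tau(H)-1$.
\end{lem}

\begin{proof}
We use induction on $m(H)$, and may assume that $\tau(H)\ge2$. Let $v$ be a vertex and let $\cC$ be a core of $H-v$. By Observation~\ref{o:core} and Lemma~\ref{l:hall},
\[
m(H)\ge\sum_{C\in\cC}\bigl(2\tau(C)-1\bigr)+|\cC|+1=2\tau(H-v)+1=2\tau(H)-1. \qedhere
\]
\end{proof}

\subsection{The Potential of a Hypergraph}\label{S:potential}

Define the \emph{potential} of $H$ by
\[
\phi(H)=6n(H)+13m(H)-45\tau(H).
\]
Thus $\phi(H_4)=-8$ and $\phi(H_{10})=-10$. Theorem~\ref{t:key} says that every other critical member of $\cH_4$ has potential at least $-5$. We first check the small cases.

\begin{lem}\label{l:small}
Let $H\in\cH_4$ be critical, with $H\notin\{H_4,H_{10}\}$. If $m(H)\le4$, then $\phi(H)\ge3$. If $m(H)\le6$, then $\phi(H)\ge-4$.
\end{lem}

\begin{proof}
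Write $n=n(H)$ and $m=m(H)$, so that $m\ge2$. By linearity,
\[
4m-n=\sum_{v}\bigl(d(v)-1\bigr)\le\sum_v\binom{d(v)}{2}\le\binom m2 .
\]
Equality throughout requires that all degrees be at most~$2$ and that every two edges meet. For $m=5$ this would make $H$ a copy of $H_{10}$. Hence for $m=2,3,4,5,6$ we have $n\ge7,9,10,11,9$, respectively. Lemma~\ref{l:size} gives $\tau(H)\le1,2,2,3,3$, and so $\phi(H)\ge23,3,22,-4,-3$, respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{t:key}}\label{S:key}

Let $H$ be a counterexample with as few edges as possible, so that $\phi(H)\le-6$. Write $n=n(H)$ and $m=m(H)$, and let $n_i$ be the number of vertices of degree~$i$. Degrees always refer to $H$. We reach a contradiction through five claims.

\begin{claim}\label{c:many}
$m\ge7$ and $6(n_3-n_1)\ge5m-33$. In particular, $n_3>n_1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:many}]
Lemma~\ref{l:small} gives $m\ge7$. Summing degrees gives $2n=4m-(n_3-n_1)$, and Lemma~\ref{l:size} gives $2\tau(H)\le m+1$. Hence
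\[
-12\ge2\phi(H)\ge 24m-6(n_3-n_1)+26m-45(m+1)=5m-45-6(n_3-n_1). \qedhere
\]
\end{proof}

For each vertex $v$ of degree~$3$, fix a core $\cC_v$ of $H-v$. It is nonempty because $m\ge 7$. Let $X_v$ be the set of edges of $H$ that belong to no member of $\cC_v$. This set includes the three edges through $v$. Let $r_v$ be the number of vertices other than $v$ that lie in no member of $\cC_v$. Since $\tau(H)=\tau(H-v)+1$ and $6+3\cdot13=45$,
\begin{equation}\label{e:phi}
\phi(H)=\sum_{C\in\cC_v}\phi(C)+13\bigl(|X_v|-3\bigr)+6r_v .
\end{equation}
By Lemma~\ref{l:hall}, we have $|X_v|\ge w(\cC_v)+1$, and each member of $\cC_v$ meets at least two edges of $X_v$. An edge that forms a copy of $H_4$ in $\cC_v$ will be called a \emph{satellite} of $v$.

\begin{claim}\label{c:types}
Every vertex $v$ of degree~$3$ has at most one neighbor of degree~$1$, and is of one of the following two types.
\begin{description}
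\item[Type 1.] $|X_v|=3$, and $H-v$ has exactly two components, namely the members of $\cC_v$.
\item[Type 2.] $|X_v|=4$, and $\cC_v$ has three members, exactly two of which are copies of $H_4$.
\end{description}
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:types}]
Write $X=X_v$ and $r=r_v$, and let $a,b,c$ be the edges through $v$. Let $p$ be the number of satellites of $v$, and put $q=w(\cC_v)-p$. By the minimality of $H$, every member $C$ of $\cC_v$ other than a copy of $H_4$ satisfies $\phi(C)\ge-5w(C)$. So \eqref{e:phi} and Lemma~\ref{l:hall} yield
\begin{equation}\label{e:pq}
8p+5q\ge13|X|-33+6r\qquad\text{and}\qquad p+q\le|X|-1 .
\end{equation}
It follows that $5|X|+6r\le25$. Thus $3\le|X|\le5$ and $r\le1$, with $r=0$ when $|X|\ge4$. Each neighbor of $v$ of degree~$1$ is counted by $r$, which proves the first assertion.

Suppose that $|X|=3$. Then the members of $\cC_v$ are the components of $H-v$, and there are at most two of them. If there is only one, say $C$, then $\phi(C)+6r\le-6$ by~\eqref{e:phi}. So $C$ is a copy of $H_4$ or $H_{10}$, and $r=0$. But then $a$ contains three vertices of $C$, and Observation~\ref{o:special} contradicts linearity. Hence $v$ is of Type~1.

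Suppose that $|X|=4$. By \eqref{e:pq}, $(p,q)$ is $(3,0)$ or $(2,1)$. In the first case, the four vertices of the edge in $X\setminus\{a,b,c\}$ all lie in three satellites, contrary to linearity. Hence $v$ is of Type~2.

Finally, suppose that $X=\{a,b,c,x,y\}$ has five edges. By \eqref{e:pq}, $\cC_v$ consists of four satellites, so $\tau(H)=5$. Since $r=0$ and $H$ is linear, each of $x,y$ meets all four satellites, and each of $a,b,c$ meets exactly three. Some satellite therefore meets all five edges of $X$, and so contains a vertex $u$ lying on two of them. If $a,b,c$ all miss the same satellite, then three satellites meet all five edges, and in this case we choose $u\notin x\cap y$.

Each of the three edges of $X$ that avoid $u$ meets at least two of the three satellites that avoid $u$. These three edges do not all miss the same satellite, since they would then be $a,b,c$ and we would have $u\in x\cap y$. By Hall's Theorem they can be matched to those three satellites. Taking $u$ and the common vertex of each matched pair gives a transversal of $H$ of size~$4$, a contradiction.
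\end{proof}

\begin{claim}\label{c:ten}
$m\ge10$ and $n_3\ge3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:ten}]
Suppose that $m\le9$, and let $v$ have degree~$3$. If $v$ is of Type~2, then the third member of $\cC_v$ has at most three edges, and $\phi(H)\ge-8-8+3+13=0$ by \eqref{e:phi} and Lemma~\ref{l:small}. So $v$ is of Type~1. If $v$ has no satellite, then both components of $H-v$ have between two and four edges, and $\phi(H)\ge6$ in the same way. So $v$ has a satellite $g$.

The other edges meeting $g$ all pass through $v$, and there are two or three of them. Hence $g$ contains a vertex of degree~$1$, and by linearity $g$ determines $v$. It follows that $n_1\ge n_3$, contrary to Claim~\ref{c:many}. Thus $m\ge10$, and Claim~\ref{c:many} now gives $n_3\ge3$.
\end{proof}

Call an edge \emph{heavy} if it contains a vertex of degree~$3$, and \emph{light} otherwise. Call a vertex $v$ of degree~$3$ \emph{central} if it is of Type~1 and both components of $H-v$ contain a vertex of degree~$3$. Let $h$ be the number of heavy edges and $z$ the number of central vertices.

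\begin{claim}\label{c:heavy}
$2z+5\le h$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:heavy}]
Let $S$ be a set of at least two vertices of degree~$3$, and let $E_S$ be the set of edges that meet $S$. Say that $v\in S$ \emph{splits} $S$ if $v$ is of Type~1 and both components of $H-v$ meet $S$. Let $z(S)$ be the number of vertices that split $S$. We prove by induction on $|S|$ that $|E_S|\ge2z(S)+5$. The claim is the case in which $S$ contains all vertices of degree~$3$.

By linearity, two vertices of degree~$3$ lie on at least five edges in total. This settles the case $z(S)=0$. So let $v$ split $S$, let $C_1$ and $C_2$ be the components of $H-v$, and put $S_i=(S\cap V(C_i))\cup\{v\}$. Then $S=S_1\cup S_2$ and $2\le|S_i|<|S|$. Moreover, $E_{S_1}\cap E_{S_2}$ consists of the three edges through~$v$.

Suppose that $u\in S_1\setminus\{v\}$ splits $S$. At most one edge through $v$ contains $u$, while at least two edges through $v$ meet $C_2$. Hence $v$ and $C_2$ lie in the same component of $H-u$. The other component of $H-u$ meets $S$, and so it meets $S_1$. Thus $u$ splits $S_1$. The same argument applies to $S_2$, and therefore $z(S)\le z(S_1)+z(S_2)+1$. By induction,
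\[
|E_S|=|E_{S_1}|+|E_{S_2}|-3\ge2z(S_1)+2z(S_2)+7\ge2z(S)+5. \qedhere
\]
\end{proof}

\begin{claim}\label{c:light}
$2(n_3-z)\le2n_1+m-h$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c:light}]
Give every edge a charge of $2$ for each vertex of degree~$1$ that it contains, and give every light edge a further charge of~$1$. The total charge is $2n_1+m-h$. Each non-central vertex $v$ of degree~$3$ now takes a charge of~$2$, using the first of the following rules that applies.
\begin{itemize}
\item[(R1)] If $v$ has a satellite that is heavy, or that meets no edge of $X_v$ avoiding $v$, then $v$ takes $2$ from one such satellite.
\item[(R2)] If $v$ is of Type~2, then $v$ takes $1$ from each of its two satellites. As (R1) does not apply, both are light and both meet the edge of $X_v$ that avoids~$v$.
\item[(R3)] Otherwise $v$ is of Type~1 and has no satellite. As $v$ is not central, some component $D$ of $H-v$ has only light edges, and it has at least two edges. Then $v$ takes $1$ from each of two edges of $D$.
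\end{itemize}
It suffices to show that no edge $g$ gives away more than its charge.

Suppose first that $g$ lies in a component $D$ used by $v$ in (R3). Then $D$ is the component containing $g$ of the hypergraph formed by the light edges. The edges outside $D$ that meet $D$ pass through $v$, and there are at least two of them. Hence $g$ determines $v$. By Lemma~\ref{l:hall} applied to the critical hypergraph $D$, the edge $g$ meets at least two other edges of $D$, and these are light. So $g$ is not a satellite of any vertex $u$, because at most one edge of $X_u$ avoids $u$. Thus $g$ gives away at most~$1$, and it has this much since it is light.

We may now assume that $g$ is a satellite and gives charge only under (R1) and (R2). Let $N$ be the set of other edges that meet $g$, so that $2\le|N|\le4$. Every vertex that takes charge from $g$ lies outside $g$, and lies on all edges of $N$ with at most one exception.

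If $g$ is heavy, then by Claim~\ref{c:types} it has at most one vertex of degree~$1$. As $|N|=\sum_{u\in g}(d(u)-1)\le4$, the degrees on $g$ are $3,2,2,1$. So $|N|=4$ and $g$ has charge~$2$. If $g$ is light, then it has $4-|N|$ vertices of degree~$1$, and so has charge $9-2|N|$. In this case a vertex taking $2$ from $g$ lies on all edges of $N$, and a vertex taking $1$ lies on exactly $|N|-1$ of them. We consider each value of $|N|$ in turn.

\smallskip
\emph{Case $|N|=4$.} Two vertices that each lie on three edges of $N$ would lie on two common edges. So at most one vertex takes charge from $g$. It takes $2$ if $g$ is heavy. If $g$ is light it takes only~$1$, since it cannot lie on four edges. Either way, $g$ has enough charge.

\smallskip
\emph{Case $|N|=3$.} Here $g$ is light and has charge~$3$. Each of the three pairs of edges of $N$ has at most one common vertex. A vertex taking $1$ uses one of these pairs, and a vertex taking $2$ uses all three. So $g$ gives away at most~$3$.

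\smallskip
\emph{Case $|N|=2$.} Here $g$ is light and has charge~$5$. A vertex that takes charge from $g$ takes $1$ for each edge of $N$ on which it lies. Each edge of $N$ has three vertices outside $g$, so $g$ gives away at most~$6$. Equality would require all vertices of these two edges outside $g$ to have degree~$3$, and some vertex $v$ to take charge from $g$ under (R2). But then the edge of $X_v$ that avoids $v$ belongs to $N$ and meets the other satellite of $v$. That satellite is light and disjoint from $g$, so they meet in a vertex of degree~$2$ outside $g$. Hence $g$ gives away at most~$5$.
\end{proof}

Adding the inequalities of Claims~\ref{c:heavy} and~\ref{c:light} gives $2(n_3-n_1)\le m-5$. By Claim~\ref{c:many},
\[
5m-33\le6(n_3-n_1)\le3m-15,
\]
and so $m\le9$. This contradicts Claim~\ref{c:ten}, and Theorem~\ref{t:key} is proved.\qed

\subsection{Proof of Theorem~\ref{t:main}}\label{S:main}

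Suppose that $H$ is a $4$-uniform linear hypergraph with $5\tau(H)>n+m$, chosen with $m$ as small as possible. If $H$ is not critical, then every member of a core of $H$ has fewer edges than $H$. Summing the bound over these vertex-disjoint members gives $5\tau(H)\le n+m$. So $H$ is critical. If some vertex $v$ has degree at least~$4$, then
\[
5\tau(H)\le5\tau(H-v)+5\le(n-1)+(m-4)+5=n+m .
\]
So $H\in\cH_4$, and in particular $4m\le3n$. Both $H_4$ and $H_{10}$ satisfy $5\tau=n+m$, so $H$ is neither of them. Theorem~\ref{t:key} now gives
\[
45\tau(H)\le6n+13m+5=9(n+m)+(4m-3n)+5\le9(n+m)+5 .
\]
Hence $5\tau(H)\le n+m+\frac59$. Since $5\tau(H)$ and $n+m$ are integers, $5\tau(H)\le n+m$, a contradiction.\qed

\section{Closing Remarks}

The constant $5$ in Theorem~\ref{t:key} cannot be lowered. The dual of a $4$-regular graph on seven vertices is a critical member of $\cH_4$ with $n=14$, $m=7$ and $\tau=4$, and so has potential~$-5$.

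Our argument proves Theorem~\ref{t:main} in full, but it does not list the critical hypergraphs of negative potential, as the deficiency theorem of~\cite{HY18} does. Nor does it address the conjecture of Henning and Yeo~\cite{HY18} that $\tau(H)\le(n+m)/6$ for $5$-uniform linear hypergraphs. Lemmas~\ref{l:hall} and~\ref{l:size} hold for edges of any size, and it would be interesting to know whether an analogue of Theorem~\ref{t:key} can settle that case.

\end{document}
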